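\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\vvv}{\mathbf v}
\newcommand{\www}{\bm\omega}
\newcommand{\om}{\mathring\omega}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Self-similar solutions of 2-D Euler equations]{Self-similar weak solutions of 2-D incompressible Euler equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shao, Wei and Zhang on the existence of self-similar weak solutions of the 2-D Euler equations with initial vorticity $|y|^{-1/\mu}\om(\theta)$, where $\mu>\frac12$ and $\om\in L^1(\TT)$ is $m$-fold symmetric, $m\ge2$. Green's formula along particle paths and a local energy identity replace adapted coordinates and linearization, and the dominant condition is no longer needed. The proof also applies when $\om$ is a Radon measure of arbitrary sign.
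\end{abstract}
\maketitle

\section{Introduction}

An ideal fluid in the plane is described by the incompressible Euler equations
\begin{equation}\label{euler}
\vvv_t+\vvv\cdot\nabla_y\vvv+\nabla_yP=0,\qquad \dv\vvv=0,\qquad (y,t)\in\RR^2\times[0,\infty).
\end{equation}
The vorticity $\www=\curl\vvv$ is transported by the flow. Yudovich \cite{Yu} obtained existence and uniqueness for vorticity in $L^1\cap L^\infty$. For data of locally finite energy, Delort \cite{De} obtained existence when the vorticity is a measure of one sign, and Vecchi and Wu \cite{VW} when it is integrable. These results concern vorticity of finite total mass.

We are interested in the homogeneous data, of infinite mass,
\begin{equation}\label{data}
\www_0(y)=|y|^{-1/\mu}\,\om(\theta),\qquad \mu>\tfrac12,\quad \theta\in\TT=\RR/2\pi\mathbb Z,
\end{equation}
and in self-similar solutions
\begin{equation}\label{ss}
\vvv(y,t)=t^{\mu-1}v(t^{-\mu}y),\qquad \www(y,t)=t^{-1}\omega(t^{-\mu}y).
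\end{equation}
Elling \cite{E1,E2} constructed such solutions, in the form of algebraic spirals, for $\mu>\frac23$ and data with a high order of rotational symmetry. Shao, Wei and Zhang \cite[Theorem 1.2]{SWZ} extended his result as follows.

\begin{thm}[\cite{SWZ}]\label{thm:SWZ}
For each $\mu>\frac12$ there is $\varepsilon>0$ with the following property. If $m\ge2$ and $\om\in L^1(\TT)$ is $\frac{2\pi}m$-periodic, with mean value $P_0\om$, and
\begin{equation}\label{dom}
\|\om-P_0\om\|_{L^1(\TT)}\le\varepsilon m^{1/2}|P_0\om|,
\end{equation}
then \eqref{euler}, \eqref{data} has a weak solution with $\www\in C([0,\infty);L^1_\loc(\RR^2))$.
\end{thm}

Their proof applies the implicit function theorem at the radial vortex, in coordinates that depend on the solution. Inverting the linearized operator takes weighted H\"older algebras, singular integral estimates along spirals, hypergeometric asymptotics and Fredholm theory. Choi \cite{C1} developed this approach further for $\mu>1$, without symmetry but with a smallness condition on the Fourier coefficients of $\om$.

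Large data have recently been treated for $\frac12<\mu<1$, also without symmetry. Choi \cite{C2} used vanishing hypodissipation, for initial velocities that are $C^1$ on the unit circle. Hou, Qin, Song and Zhang \cite{HQSZ} used a Lagrangian fixed point, for $\om\in L^{2\mu}(\TT)$. Both arguments rest on the $L^{2\mu,\infty}$ norm of the vorticity, which is infinite unless $\om\in L^{2\mu}(\TT)$. Thus neither contains Theorem \ref{thm:SWZ}, and we know of no proof of it other than the original one.

Our purpose is to prove Theorem \ref{thm:SWZ} by an elementary argument, in which \eqref{dom} plays no role. We call a function, measure or vector field \emph{symmetric} if it is invariant under the rotation by $2\pi/m$. As in \cite{SWZ}, the initial velocity $\vvv_0$ is the symmetric divergence-free field, homogeneous of degree $1-\frac1\mu$, whose curl is $\www_0$. It is unique, because the difference of two such fields is harmonic, hence constant, hence zero. We use the same notion of solution as \cite{SWZ}.

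\begin{defn}\label{def}
A divergence-free field $\vvv\in C([0,\infty);L^2_\loc(\RR^2))$ with $\vvv(\cdot,0)=\vvv_0$ is a \emph{weak solution} of \eqref{euler}, \eqref{data} if
\[
\int_{\RR^2}\vvv_0\cdot\mathbf w(\cdot,0)\,dy+\int_0^\infty\!\!\int_{\RR^2}\vvv\cdot\p_t\mathbf w+(\vvv\otimes\vvv):\nabla_y\mathbf w\,dy\,dt=0
\]
for all divergence-free $\mathbf w\in C_c^\infty(\RR^2\times[0,\infty);\RR^2)$.
\end{defn}

\begin{thm}\label{main}
Let $\mu>\frac12$ and $m\ge2$. For every $\frac{2\pi}m$-periodic $\om\in L^1(\TT)$, the problem \eqref{euler}, \eqref{data} has a symmetric weak solution of the form \eqref{ss}. Its vorticity belongs to $C([0,\infty);L^1_\loc(\RR^2))$.
\end{thm}

We add some comments on this result and its proof.

\begin{enumerate}[1.]
\item Theorem \ref{main} contains Theorem \ref{thm:SWZ}, with any value of $\varepsilon$.

\item Under \eqref{dom}, the construction in \cite{SWZ} yields more than Theorem \ref{thm:SWZ} states: the spiral shape of the particle paths, pointwise bounds, and uniqueness near the radial vortex. A compactness proof does not give this information, and we do not claim that the two constructions produce the same solution.

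\item Several ingredients are borrowed. Integration along the characteristics of the profile equation appears in \cite{E1,BM}. The closest scheme to ours is that of \cite{HQSZ}, where a fixed point theorem of Schauder type is applied to the transported vorticity; see also \cite{C2}. The symmetrization of the nonlinear term is due to Delort and Schochet \cite{De,Sch}. The use of rotational symmetry to improve the decay of the Biot--Savart kernel comes from Elgindi and Jeong \cite{EJ}. Selecting good circles is a standard device for steady plane flows \cite{GW}. The steps that we have not seen elsewhere are Proposition \ref{travel} and the use of Lemma \ref{bern} to obtain an energy bound from the mass of the vorticity alone.
\end{enumerate}

Two further short arguments cover vortex sheet data, and so remove the dominant condition from \cite[Corollary 1.4]{SWZ} as well.

\begin{thm}\label{measure}
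Let $\mu>\frac12$ and $m\ge2$. For every $\frac{2\pi}m$-periodic signed Radon measure $\om$ on $\TT$, the problem \eqref{euler}, \eqref{data} has a symmetric weak solution of the form \eqref{ss}. Its vorticity is a Radon measure at each time and belongs to $C([0,\infty);\mathcal D'(\RR^2))$.
\end{thm}

The absence of a sign condition here is an instance of the concentration-cancellation found by DiPerna and Majda \cite{DM} for steady flows. The general Cauchy problem for sheets of mixed sign is the subject of the recent preprints \cite{Li,VS}, which we do not use.

Throughout, $\gamma=2-\frac1\mu\in(0,2)$, so that $2\mu-1=\mu\gamma$. Constants in $\lesssim$ depend only on $\mu$. We write $B_R$ for the open disc of radius $R$ centered at $0$, $x^\perp=(-x_2,x_1)$, and $K(x)=x^\perp/(2\pi|x|^2)$. We fix a radial function $\zeta\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and set $\zeta_R=\zeta(\cdot/R)$. For measures, $\wto$ denotes convergence against $C_c(\RR^2)$.

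\section{Sketch of the proof}\label{sec:sketch}

Vorticities and velocities are rescaled by
\[
\omega^R(x)=R^{2-\gamma}\omega(Rx),\qquad v^R(x)=R^{1-\gamma}v(Rx).
\]
Then \eqref{ss} says that $\www(t)=\omega^R$ and $\vvv(t)=v^R$ with $R=t^{-\mu}$. The profile should solve
\[
U\cdot\nabla\omega=\omega,\qquad U=v-\mu x,\qquad v=K*\omega,
\]
and $\omega^R$ should tend to $\www_0$ as $R\to\infty$. The trajectories of $U$ are called pseudo-streamlines.

The basic quantity is the mass $\int_{B_R}|\omega|$, which should be $O(R^\gamma)$. The mass carried along a pseudo-streamline decays like $e^{-\mu\gamma\tau}$. So the bound holds if a particle needs a time at least $\frac1\mu\log(L/R)-C$ to travel from radius $L$ to radius $R$, as it does when $v=0$. We have no pointwise control of $v$. However, a particle can arrive early only if $v$ has large circulation along its path. Since the path is a simple arc, Green's formula bounds this circulation by the mass of $\curl v$. This closes the estimate (Section \ref{sec:transport}), and Schauder's theorem gives approximate profiles (Section \ref{sec:approx}).

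Mass does not control kinetic energy in general, but here it does. For a self-similar flow, the energy in a disc equals an integral over the boundary circle that is at most cubic in the velocity. Both $|v|$ and the square root of the Bernoulli function are dominated by the potential $|x|^{-1}*|\omega|$, which lies in $L^3$ on most circles (Section \ref{sec:BS}). This gives the energy bound and the strong convergence to $\vvv_0$ (Section \ref{sec:energy}). We pass to the limit in Sections \ref{sec:L1} and \ref{sec:measure}.

\section{Estimates for the Biot--Savart law}\label{sec:BS}

Let $\cA$ be the set of symmetric signed Radon measures $\omega$ on $\RR^2$ such that
\[
|\omega|(B_R)\le R^\gamma\qquad\text{for all }R\ge1.
\]
This set is convex, sequentially compact for $\wto$, and invariant under $\omega\mapsto\omega^R$ for $R\ge1$. Let $\cA_c$ consist of those $\omega\in\cA$ that are bounded functions with compact support.

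For $\omega\in\cA$, the integral of $K$ against $\omega$ over an annulus centered at $0$ is a vector fixed by a nontrivial rotation, so it vanishes. Also $|K(x-z)+K(z)|\lesssim|x||z|^{-2}$ for $|z|\ge2|x|$. Since $\gamma<2$, summing over dyadic annuli shows that $v=K*\omega:=\lim_{\Lambda\to\infty}K*(\omega1_{B_\Lambda})$ exists, and that
\begin{equation}\label{tail}
|K*(\omega1_{\RR^2\setminus B_\Lambda})(x)|\lesssim|x|\,\Lambda^{\gamma-2}\qquad\text{for }\Lambda\ge1,\ |x|\le\Lambda/2.
\end{equation}
The field $v$ is symmetric, $\dv v=0$, $\curl v=\omega$, and $K*\omega^R=v^R$.

\begin{lem}\label{basic}
Let $\omega\in\cA$, $v=K*\omega$ and $I(x)=1+\int_{B_{16}}|x-z|^{-1}\,d|\omega|(z)$.
\begin{enumerate}[(i)]
\item $\int_{B_R}|v|\lesssim R^{\gamma+1}$ for $R\ge1$.
\item $|v|\lesssim I$ in $B_2$, and $\int_1^2\|I\|_{L^3(\p B_r)}\,dr\lesssim1$.
\item If $\omega_n\in\cA$ and $\omega_n\wto\omega$, then $K*\omega_n\to v$ in $L^1_\loc$.
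\end{enumerate}
\end{lem}

\begin{proof}
Part (i) and the first claim in (ii) follow from \eqref{tail} with $\Lambda=2R$ and $\Lambda=16$. For $1\le r\le2$ we have $\||\cdot-z|^{-1}\|_{L^3(\p B_r)}\lesssim|r-|z||^{-2/3}$. This is integrable in $r$ uniformly in $z$, so Minkowski's inequality gives the second claim. For (iii), we have $K*(\zeta_\Lambda\omega_n)\to K*(\zeta_\Lambda\omega)$ in $L^1_\loc$, as one sees by approximating $K$ in $L^1_\loc$ by continuous kernels. The rest is uniformly small for large $\Lambda$, by \eqref{tail} applied to $(1-\zeta_\Lambda)\omega_n$.
\end{proof}

Now let $\omega\in\cA_c$. We recall from \cite[Chapter 8]{MB} that $v$ is then log-Lipschitz, that $v\in W^{1,q}_\loc$ for all $q<\infty$, and that $\|v\|_{L^\infty}^2\lesssim\|\omega\|_{L^1}\|\omega\|_{L^\infty}$. If $\varphi$ is an integrable vector field supported in $B_R$, $R\ge1$, then the oddness of $K$ and \eqref{tail} give
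\begin{equation}\label{sym}
\begin{aligned}
\int\omega\,v\cdot\varphi={}&\frac12\iint_{B_{2R}\times B_{2R}}K(z-z')\cdot\big(\varphi(z)-\varphi(z')\big)\,\omega(z)\omega(z')\,dz\,dz'\\
&+O\Big(R^{\gamma-1}\int|\omega||\varphi|\Big).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{lip}
\Big|\int\omega\,v\cdot\varphi\Big|\lesssim R^{2\gamma}\|\nabla\varphi\|_{L^\infty}\qquad\text{for }\varphi\in C_c^1(B_R).
\end{equation}
The Bernoulli function (the pressure plus $\frac12|v|^2$) associated with $\omega$ is
\begin{equation}\label{H}
H(x)=\int K(x-z)\cdot v(z)\,\omega(z)\,dz.
\end{equation}
It belongs to $W^{1,q}_\loc$ for all $q<\infty$ and satisfies $\Delta H=-\dv(\omega v^\perp)$.

\begin{lem}\label{bern}
For $\omega\in\cA_c$ there is a constant $c$ such that $|H-c|\lesssim I^2$ in $B_2$.
\end{lem}

\begin{proof}
Write $H=H_1+H_2$ by inserting $\zeta_4(z)$ and $1-\zeta_4(z)$ in \eqref{H}, and let $x\in B_2$. The identity
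\[
|K(x-z)-K(x-z')|=\frac{|z-z'|}{2\pi|x-z||x-z'|}
\]
shows that $\varphi=\zeta_4K(x-\cdot)$ satisfies $|\varphi(z)-\varphi(z')|\lesssim|z-z'|\,|x-z|^{-1}|x-z'|^{-1}$ for $z,z'\in B_{16}$. Hence \eqref{sym} with $R=8$ gives $|H_1(x)|\lesssim I(x)^2$.

The function $H_2$ is smooth and symmetric in $B_4$, so $\nabla H_2(0)=0$. For $j\ge3$, the fields $(\zeta_{2^j}-\zeta_{2^{j-1}})\,\p_i\p_lK(x-\cdot)$ are supported in $B_{2^{j+1}}$ and have gradients $O(2^{-4j})$. By \eqref{lip}, $|\nabla^2H_2(x)|\lesssim\sum_j2^{(2\gamma-4)j}\lesssim1$. We take $c=H_2(0)$.
\end{proof}

For $u\in L^2_\loc$ and $\eta\in C_c^\infty(\RR^2)$, put $N(u,\eta)=\int(u\otimes u):\nabla\nabla^\perp\eta$. If $u\in H^1_\loc$ is divergence free, then $u\cdot\nabla u=(\curl u)u^\perp+\frac12\nabla|u|^2$, and so
\begin{equation}\label{N}
N(u,\eta)=-\int(\curl u)\,u\cdot\nabla\eta.
\end{equation}
The next lemma is a form of Delort's theorem \cite{De,Sch}.

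\begin{lem}\label{delort}
Let $\omega_n\in\cA_c$, $\omega_n\wto\omega$ and $|\omega_n|\wto\lambda$. If $v_n=K*\omega_n$ is bounded in $L^2_\loc$, then $v=K*\omega$ satisfies
\[
\limsup_{n\to\infty}|N(v_n,\eta)-N(v,\eta)|\lesssim\sum_{x\in\RR^2}\lambda(\{x\})^2\,|\nabla^2\eta(x)|.
\]
\end{lem}

\begin{proof}
Let $\varrho_n$ be standard mollifiers, $u_n=v_n-\varrho_n*v$ and $\nu_n=\curl u_n$. Then $u_n\to0$ strongly in $L^1_\loc$ and weakly in $L^2_\loc$, so $N(v_n,\eta)-N(v,\eta)=N(u_n,\eta)+o(1)$. Moreover $\nu_n\wto0$, and every weak limit of $|\nu_n|$ is at most $\lambda+|\omega|\le2\lambda$.

Take $R$ with $\supp\eta\subset B_R$. The field $u_n-K*(\zeta_R\nu_n)$ is harmonic in $B_R$ and tends to $0$ in $L^1(B_R)$, hence uniformly on $\supp\eta$. By \eqref{N},
\[
N(u_n,\eta)=-\frac12\iint K(z-z')\cdot\big(\nabla\eta(z)-\nabla\eta(z')\big)(\zeta_R\nu_n)(z)(\zeta_R\nu_n)(z')\,dz\,dz'+o(1).
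\]
Split the integral using $\zeta_\delta(z-z')$. Away from the diagonal the kernel is continuous, so that part tends to $0$. Near the diagonal the kernel is bounded by $|\nabla^2\eta(z)|+C_\eta\delta$. Letting $n\to\infty$ and then $\delta\to0$, we obtain a bound by a multiple of $\iint_{\{z=z'\}}|\nabla^2\eta(z)|\,d\lambda(z)\,d\lambda(z')$, which is the stated sum.
\end{proof}

\section{Transport along pseudo-streamlines}\label{sec:transport}

In this section $\omega\in\cA_c$ is arbitrary, $v=K*\omega$ and $U=v-\mu x$. Since $v$ is bounded and log-Lipschitz, $U$ generates a unique flow of homeomorphisms $X_\tau$, $\tau\in\RR$. Since $\dv U=-2\mu$, the map $X_\tau$ multiplies areas by $e^{-2\mu\tau}$. Thus
\begin{equation}\label{jac}
\|e^\tau F\circ X_{-\tau}\|_{L^q(E)}=e^{(1-2\mu/q)\tau}\|F\|_{L^q(X_{-\tau}E)}.
\end{equation}

\subsection{The travel time}
The following estimate is the key to the proof.

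\begin{prop}\label{travel}
There is $C_0\ge1$, depending only on $\mu$, such that
\[
|x|\le C_0\,e^{\mu\tau}\max\{1,|X_\tau(x)|\}\qquad\text{for all }x\in\RR^2,\ \tau\ge0.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Good circles and rays.} By Lemma \ref{basic}(i) and Fubini's theorem, we can choose radii $r_k\in(2^k,2^{k+1})$ and then angles $\theta_k$, $k\ge0$, such that
\[
\int_{\p B_{r_k}}|v|\,ds+\int_{r_k}^{r_{k+1}}|v(re^{i\theta_k})|\,dr\lesssim2^{k\gamma}.
\]
Let $A_k=\{r_k<|x|<r_{k+1}\}$, let $\sigma_k$ be its radial segment of angle $\theta_k$, and let $V=v/|x|^2$. Since $|\curl V|\le|x|^{-2}|\omega|+2|x|^{-3}|v|$,
\begin{equation}\label{eps}
\epsilon_k:=\int_{A_k}|\curl V|\,dx+\int_{\p A_k\cup\sigma_k}|V|\,ds\lesssim2^{k(\gamma-2)}.
\end{equation}

\textbf{Step 2.} \emph{The circulation along a crossing.} Let $\Gamma$ be an arc of a trajectory $x(\tau)$ that starts on the outer circle of $A_k$, ends on the inner circle, and otherwise lies in $A_k$. It is simple: a trajectory that meets itself is periodic, and would have reached the end point of $\Gamma$ one period earlier. Let $\Theta$ be the oscillation of a continuous polar angle $\theta$ along $\Gamma$. We claim that
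\begin{equation}\label{circ}
\Big|\int_\Gamma V\cdot dx\Big|\le(2+\Theta)\,\epsilon_k.
\end{equation}
Lift $\Gamma$ and the form $V\cdot dx$ to the strip $\{(r,\theta):r_k\le r\le r_{k+1},\ \theta\in\RR\}$. Choose $\theta_*\in\theta_k+2\pi\mathbb Z$ with $0<\min_\Gamma\theta-\theta_*\le2\pi$. The lifted arc, the segment $\theta=\theta_*$, and one segment on each edge of the strip form a rectifiable Jordan curve. This curve lies in the rectangle $\theta_*\le\theta\le\theta_*+2\pi+\Theta$, which covers $\overline{A_k}$ at most $2+\Theta$ times. Green's formula and \eqref{eps} now give \eqref{circ}. (Green's formula applies by mollification, since $V$ is continuous and in $W^{1,1}$ near $\overline{A_k}$.)

\textbf{Step 3.} \emph{The duration of a crossing.} Let $\tau_k$ be the duration of $\Gamma$, and $\ell_k=\log(r_{k+1}/r_k)\le\log4$. From $\dot x=v-\mu x$ we get $|v|^2=v\cdot\dot x+\mu\,x\cdot\dot x+\mu^2|x|^2$. Dividing by $|x|^2$ and integrating,
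\[
J:=\int\frac{|v|^2}{|x|^2}\,d\tau=\int_\Gamma V\cdot dx-\mu\ell_k+\mu^2\tau_k.
\]
Since $|\dot\theta|\le|v|/|x|$, we have $\Theta\le(\tau_kJ)^{1/2}$, and so $\epsilon_k\Theta\le J+\frac14\epsilon_k^2\tau_k$. When we insert \eqref{circ}, the term $J$ cancels and leaves
\[
\mu\ell_k\le\mu^2\tau_k+2\epsilon_k+\tfrac14\epsilon_k^2\tau_k.
\]
Either $\mu\tau_k\ge\ell_k$ or $\tau_k\lesssim1$. In both cases
\begin{equation}\label{cross}
\ell_k\le\mu\tau_k+C\,2^{k(\gamma-2)}.
\end{equation}

Finally, let $R=\max\{1,|X_\tau(x)|\}$. During $[0,\tau]$ the trajectory of $x$ crosses every $A_k$ with $R\le r_k<r_{k+1}\le|x|$, in non-overlapping time intervals. The corresponding $\ell_k$ add up to at least $\log(|x|/R)-2\log4$. Summing \eqref{cross}, we get $\log(|x|/R)\le\mu\tau+C$.
\end{proof}

\subsection{The transport operator}
For an integer $n\ge1$ and $F\in C_c(\RR^2)$, define
\[
SF=S_{\omega,n}F=\int_0^ne^\tau F\circ X_{-\tau}\,d\tau.
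\]
For a function $h$ on $\TT$, let $W_h(x)=|x|^{-1/\mu}h(\theta)$. If $h$ is smooth, set
\begin{equation}\label{source}
F_n[h]=-\mu(x\cdot\nabla\zeta_n)W_h=-\mu x\cdot\nabla(\zeta_nW_h)-\zeta_nW_h.
\end{equation}
This source injects the datum $h$ at distance $n$ from the origin. It is supported in $\{n\le|x|\le2n\}$, and $\|F_n[h]\|_{L^q}\lesssim n^{2/q-1/\mu}\|h\|_{L^q(\TT)}$. We fix an exponent $p=p(\mu)$ with $1<p<\min\{2,2\mu\}$.

\begin{lem}\label{transport}
Let $F\in C_c(\RR^2)$, $\phi\in C_c^1(\RR^2)$, $h\in C^\infty(\TT)$, $R\ge1$ and $q\in\{1,p\}$. Then
\begin{align}
\dv(U\,SF)+\mu\gamma\,SF&=F-e^nF\circ X_{-n}\quad\text{in }\mathcal D',\label{S1}\\
S(U\cdot\nabla\phi-\phi)&=\phi-e^n\phi\circ X_{-n},\label{S2}\\
\|SF\|_{L^q(B_R)}&\le\int_0^\infty e^{(1-2\mu/q)\tau}\|F\|_{L^q(\{|x|\le C_0Re^{\mu\tau}\})}\,d\tau,\label{S3}\\
\|SF_n[h]\|_{L^q(B_R)}&\lesssim R^{2/q-1/\mu}\|h\|_{L^q(\TT)}.\label{S4}
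\end{align}
\end{lem}

\begin{proof}
A change of variables gives $\int\varphi\,SF=\int_0^n\int e^{-\mu\gamma\tau}(\varphi\circ X_\tau)F\,dx\,d\tau$. For $\varphi=U\cdot\nabla\eta-\mu\gamma\eta$ the integrand is $F\,\p_\tau(e^{-\mu\gamma\tau}\eta\circ X_\tau)$, which proves \eqref{S1}. In \eqref{S2} the integrand is $-\p_\tau(e^\tau\phi\circ X_{-\tau})$. The bound \eqref{S3} follows from \eqref{jac} and Proposition \ref{travel}. If $F=F_n[h]$, only times with $e^{\mu\tau}\ge n/(C_0R)$ contribute to \eqref{S3}. Since $q<2\mu$, the right side is then at most $C(R/n)^{2/q-1/\mu}\|F\|_{L^q}$, which proves \eqref{S4}.
\end{proof}

\section{Approximate profiles}\label{sec:approx}

From now on $\om$ is a $\frac{2\pi}m$-periodic Radon measure. If $\vvv$ is a self-similar solution with datum $\om$ and $a>0$, then $a\vvv(y,at)$ is one with datum $a\om$. We may therefore assume that the total variation $\|\om\|$ is smaller than any given constant depending on $\mu$. In particular $\www_0\in\cA$, and $\vvv_0=K*\www_0$.

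Let $g_n$ be a mollification of $\om$ at scale $1/n$. Then $g_n$ is smooth and $\frac{2\pi}m$-periodic, $\|g_n\|_{L^1}\le\|\om\|$ and $\|g_n\|_{L^\infty}\lesssim n$. Put $F_n=F_n[g_n]$.

\begin{prop}\label{approx}
For each $n$ there is $\omega_n\in\cA_c$ with $\omega_n=S_{\omega_n,n}F_n$. Its velocity $v_n$ and Bernoulli function $H_n$ satisfy
\begin{equation}\label{veq}
(\mu-1)v_n-\mu x\cdot\nabla v_n+\omega_nv_n^\perp+\nabla H_n=f_n,
\end{equation}
where $f_n\to0$ in $L^2_\loc$ as $n\to\infty$.
\end{prop}

\begin{proof}
Fix $n$, let $M=e^n\|F_n\|_{L^\infty}$, and let
\[
\mathcal K=\{\omega\in\cA_c:\ \|\omega\|_{L^\infty}\le M,\ \supp\omega\subset\overline{B_\Lambda}\}.
\]
This is a nonempty, closed, bounded, convex subset of $L^2$. For $\omega\in\mathcal K$ we have $|v|\lesssim(M\Lambda^\gamma)^{1/2}$. As $\gamma<2$, we can choose $\Lambda>2n$ so large that $|v|<\mu\Lambda$ for all $\omega\in\mathcal K$. Then $\overline{B_\Lambda}$ is forward invariant under $X_\tau$, so it contains the support of $S_{\omega,n}F_n$. This function is symmetric and bounded by $M$. By \eqref{S4} with $q=1$ and the smallness of $\|\om\|$, it belongs to $\cA$. Hence $\omega\mapsto S_{\omega,n}F_n$ maps $\mathcal K$ into itself.

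If a sequence in $\mathcal K$ converges weakly in $L^2$, the velocities converge locally uniformly. So do the flows, by the Arzel\`a--Ascoli theorem and uniqueness of trajectories. The images therefore converge pointwise and boundedly, hence in $L^2$. Thus the map is continuous and compact, and Schauder's theorem gives a fixed point $\omega_n$.

Let $G_n=e^nF_n\circ X_{-n}$, with the flow of $v_n-\mu x$. By \eqref{S1},
\begin{equation}\label{weq}
-\omega_n-\mu x\cdot\nabla\omega_n+\dv(\omega_nv_n)=F_n-G_n.
\end{equation}
Set $f_n=K*(F_n-G_n)$. The two sides of \eqref{veq} have the same curl by \eqref{weq}. Both are divergence free and tend to $0$ at infinity, so they are equal.

A fixed multiple of $F_n$ belongs to $\cA$, so \eqref{tail} gives $|K*F_n(x)|\lesssim|x|\,n^{\gamma-2}$ for $|x|\le n/2$. By \eqref{jac},
\begin{equation}\label{G}
\|G_n\|_{L^q}\lesssim n^3e^{(1-2\mu/q)n}\to0\qquad\text{for }q\in\{1,p\}.
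\end{equation}
By the Hardy--Littlewood--Sobolev inequality, $K*G_n\to0$ in $L^{2p/(2-p)}$, and this exponent exceeds $2$. Hence $f_n\to0$ in $L^2_\loc$.
\end{proof}

We pass to a subsequence along which $\omega_n\wto\omega\in\cA$ and $|\omega_n|\wto\lambda$. By Lemma \ref{basic}(iii), $v_n\to v=K*\omega$ in $L^1_\loc$. We keep this notation for the rest of the paper.

\section{Local energy estimate}\label{sec:energy}

\begin{prop}\label{energy}
The sequence $v_n$ is bounded in $L^2_\loc$. If $\omega^R\wto\www_0$ as $R\to\infty$, then $v^R\to\vvv_0$ in $L^2_\loc$.
\end{prop}

\begin{proof}
By homogeneity and Lemma \ref{basic}(ii), $\|\vvv_0\|_{L^3(\p B_r)}\lesssim1$ for $1\le r\le2$, and
\begin{equation}\label{E0}
\gamma\int_{B_r}|\vvv_0|^2=\frac r2\int_{\p B_r}|\vvv_0|^2\lesssim1.
\end{equation}
Fix $R\ge1$, and write
\[
u=v_n^R,\qquad f=f_n^R,\qquad \epsilon=\|u-\vvv_0\|_{L^1(B_2)},\qquad \delta=\|f\|_{L^2(B_2)}.
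\]
Then $\epsilon\lesssim1$, and $\delta\to0$ as $n\to\infty$. Let $H$, $I$ and $c$ be associated with $\omega_n^R\in\cA_c$ as in Lemma \ref{bern}. After rescaling, \eqref{veq} reads
\[
(\mu-1)u-\mu x\cdot\nabla u+R^{-1/\mu}\big(\omega_n^Ru^\perp+\nabla H\big)=f.
\]
We multiply by $u$, integrate over $B_r$ and subtract $\mu$ times the identity in \eqref{E0}:
\begin{equation}\label{E}
\begin{aligned}
\mu\gamma\int_{B_r}\big(|u|^2-|\vvv_0|^2\big)={}&\frac{\mu r}2\int_{\p B_r}\big(|u|^2-|\vvv_0|^2\big)\\
&-R^{-1/\mu}\int_{\p B_r}(H-c)\,u\cdot\frac xr+\int_{B_r}f\cdot u.
\end{aligned}
\end{equation}
By Lemma \ref{basic}(ii) and Chebyshev's inequality, there is $r\in(1,2)$ with
\[
\|I\|_{L^3(\p B_r)}\lesssim1,\qquad \|u-\vvv_0\|_{L^1(\p B_r)}\lesssim\epsilon.
\]
On this circle $|u|\lesssim I$ and $|H-c||u|\lesssim I^3$. Interpolation between $L^1$ and $L^3$ gives $\|u-\vvv_0\|_{L^2(\p B_r)}\lesssim\epsilon^{1/4}$. With $d=\|u-\vvv_0\|_{L^2(B_r)}<\infty$, the right side of \eqref{E} is therefore at most $C(\epsilon^{1/4}+R^{-1/\mu}+\delta+\delta d)$.

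For $M>0$ let $b_M$ be the $L^2$ norm of $\vvv_0$ on $B_2\cap\{|\vvv_0|>M\}$. Then
\[
d^2=\int_{B_r}\big(|u|^2-|\vvv_0|^2\big)-2\int_{B_r}\vvv_0\cdot(u-\vvv_0)\le\int_{B_r}\big(|u|^2-|\vvv_0|^2\big)+2M\epsilon+2b_Md.
\]
Absorbing the terms linear in $d$ by Young's inequality, we arrive at
\begin{equation}\label{E2}
\|v_n^R-\vvv_0\|_{L^2(B_1)}^2\lesssim\epsilon^{1/4}+M\epsilon+b_M^2+R^{-1/\mu}+\delta+\delta^2.
\end{equation}
With $M=1$, this shows that $v_n$ is bounded in $L^2(B_R)$ for every $R$.

For the second claim, let $n\to\infty$ in \eqref{E2}. By lower semicontinuity, the inequality holds for $v^R$, with $\delta=0$ and $\epsilon=\|v^R-\vvv_0\|_{L^1(B_2)}$. This $\epsilon$ tends to $0$ as $R\to\infty$, by the hypothesis and Lemma \ref{basic}(iii). Letting $R\to\infty$ and then $M\to\infty$, we get $v^R\to\vvv_0$ in $L^2(B_1)$. Since $\vvv_0$ is homogeneous, the same holds on every disc.
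\end{proof}

\section{Weak solution with integrable data}\label{sec:L1}

For $\eta\in C_c^\infty(\RR^2)$ and $w=\nabla^\perp\eta$, define
\[
D(\eta)=\int\big[(3\mu-1)\,v\cdot w+\mu\,v\cdot(x\cdot\nabla w)\big]\,dx-N(v,\eta).
\]
Testing \eqref{veq} with $w$ and using \eqref{N}, we find that $D(\eta)=\lim_n\big(N(v_n,\eta)-N(v,\eta)\big)$. So Proposition \ref{energy} and Lemma \ref{delort} give
\begin{equation}\label{D}
|D(\eta)|\lesssim\sum_x\lambda(\{x\})^2\,|\nabla^2\eta(x)|.
\end{equation}

\begin{lem}\label{reduce}
Suppose that $D=0$ and that $\omega^R\wto\www_0$ as $R\to\infty$. Then \eqref{ss} defines a weak solution of \eqref{euler}, \eqref{data}.
\end{lem}

\begin{proof}
The map $t\mapsto\vvv(t)\in L^2_\loc$ is continuous for $t>0$ because dilations are continuous. It tends to $\vvv_0$ as $t\to0$ by Proposition \ref{energy}. Let $\mathbf w$ be as in Definition \ref{def}. For $t>0$ the field $x\mapsto\mathbf w(t^\mu x,t)$ equals $\nabla^\perp\eta_t$ for some $\eta_t\in C_c^\infty(\RR^2)$. Differentiating $\int\vvv\cdot\mathbf w\,dy=t^{3\mu-1}\int v(x)\cdot\mathbf w(t^\mu x,t)\,dx$, we obtain
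\[
\frac d{dt}\int\vvv\cdot\mathbf w\,dy=\int\big[\vvv\cdot\p_t\mathbf w+(\vvv\otimes\vvv):\nabla_y\mathbf w\big]\,dy+t^{3\mu-2}D(\eta_t).
\]
The last term vanishes, and integration over $t>0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $g_n\to\om$ in $L^1(\TT)$. Write $S_n=S_{\omega_n,n}$. For any $h\in C^\infty(\TT)$,
\begin{equation}\label{split}
\omega_n=S_nF_n[h]+S_nF_n[g_n-h].
\end{equation}

\textbf{Step 1.} \emph{Equi-integrability.} By \eqref{S4}, the first term in \eqref{split} is bounded in $L^p(B_R)$, and the second has $L^1(B_R)$ norm at most $CR^\gamma\|g_n-h\|_{L^1}$. Since $h$ can be taken arbitrarily close to $\om$, the sequence $\omega_n$ is equi-integrable on every disc. Hence $\omega,\lambda\in L^1_\loc$, and $D=0$ by \eqref{D}.

\textbf{Step 2.} \emph{The initial vorticity.} Let $\phi=(\zeta_n-\zeta)W_h\in C_c^\infty(\RR^2)$. By \eqref{source},
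\[
(v_n-\mu x)\cdot\nabla\phi-\phi=F_n[h]-F_1[h]+v_n\cdot\nabla\phi.
\]
Applying $S_n$ and using \eqref{S2} and \eqref{split}, we get
\begin{equation}\label{diff}
\omega_n-\phi=S_nF_n[g_n-h]+S_n\big(F_1[h]-v_n\cdot\nabla\phi\big)-e^n\phi\circ X_{-n}.
\end{equation}
Fix $\beta$ with $\max\{0,2\gamma-2\}<\beta<\gamma$. We have $|\nabla\phi|\le C_h|x|^{\gamma-3}1_{\{|x|\ge1\}}$. Using Lemma \ref{basic}(i) on dyadic annuli,
\[
\|F_1[h]-v_n\cdot\nabla\phi\|_{L^1(B_\rho)}\le C_h\sum_{1\le2^k\le\rho}2^{k(2\gamma-2)}\le C_h\,\rho^\beta\qquad(\rho\ge1).
\]
By \eqref{S3}, the second term on the right of \eqref{diff} has $L^1(B_R)$ norm at most
\[
C_h\int_0^\infty e^{-\mu\gamma\tau}(Re^{\mu\tau})^\beta\,d\tau\le C_hR^\beta.
\]
By \eqref{jac}, the third term has $L^1$ norm at most $C_hn^\gamma e^{-\mu\gamma n}$, which tends to $0$. For $n\ge R$ we have $\phi=W_h-\zeta W_h$ in $B_R$, and $\|\zeta W_h\|_{L^1}\le C_h$. Letting $n\to\infty$, we conclude that for $R\ge1$,
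\[
\|\omega^R-\www_0\|_{L^1(B_1)}=R^{-\gamma}\|\omega-\www_0\|_{L^1(B_R)}\le C\|\om-h\|_{L^1}+C_hR^{\beta-\gamma}.
\]
Since $h$ is arbitrary, $\omega^R\to\www_0$ in $L^1(B_1)$, and hence in $L^1_\loc$ by homogeneity.

Lemma \ref{reduce} now gives a weak solution. Its vorticity is continuous in $L^1_\loc$ at $t=0$ by Step 2, and for $t>0$ by the continuity of dilations.
\end{proof}

\section{Weak solution with measure data}\label{sec:measure}

\begin{proof}[Proof of Theorem \ref{measure}]
We verify the two hypotheses of Lemma \ref{reduce}. The assertions about $\www$ then follow from $\omega\in\cA$ and $\www=\curl\vvv$.

\textbf{Step 1.} \emph{The atoms of $\lambda$ do not contribute.} Let $\eta\in C_c^\infty(B_R)$, and let $x_1,x_2,\dots$ be the atoms of $\lambda$ in $B_R$. Put
\[
\eta_j^\delta(x)=\tfrac12\,\zeta_\delta(x-x_j)\,(x-x_j)\cdot\nabla^2\eta(x_j)(x-x_j).
\]
The first and second derivatives of $\eta_j^\delta$ are bounded as $\delta\to0$, and its support shrinks to a point. Since $v\in L^2_\loc$, the definition of $D$ shows that $D(\eta_j^\delta)\to0$.

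Fix $J$. For small $\delta$, the functions $\eta_1^\delta,\dots,\eta_J^\delta$ have disjoint supports in $B_R$. The Hessian of $\eta-\sum_{j\le J}\eta_j^\delta$ then vanishes at $x_1,\dots,x_J$ and is bounded by $C\|\nabla^2\eta\|_{L^\infty}$. Applying \eqref{D} to this function and letting $\delta\to0$, we get
\[
|D(\eta)|\lesssim\|\nabla^2\eta\|_{L^\infty}\sum_{j>J}\lambda(\{x_j\})^2.
\]
The right side tends to $0$ as $J\to\infty$. Thus $D=0$.

\textbf{Step 2.} \emph{The initial vorticity.} Define $\www_n$ and $\vvv_n$ from $\omega_n$ and $v_n$ by \eqref{ss}. By \eqref{source}, equation \eqref{weq} becomes
\[
\p_t\big(\www_n-\zeta_{nt^\mu}W_{g_n}\big)+\dv(\www_n\vvv_n)=-t^{-2}G_n(t^{-\mu}y).
\]
For fixed $n$, both $\www_n(t)$ and $\zeta_{nt^\mu}W_{g_n}$ have $L^1$ norm $O(t^{\mu\gamma})$ as $t\to0$. For $0<t\le1$ we have $\www_n(t)\in\cA_c$. Test the equation with $\eta\in C_c^\infty(\RR^2)$, integrate from $0$ to $t$, and use \eqref{lip}:
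\[
\Big|\int\eta\,\big(\www_n(t)-\zeta_{nt^\mu}W_{g_n}\big)\,dy\Big|\le C_\eta\,t+C_\eta\|G_n\|_{L^1}\int_0^ts^{2\mu-2}\,ds.
\]
The last integral is finite because $\mu>\frac12$. Letting $n\to\infty$ and using \eqref{G} and $W_{g_n}\wto\www_0$, we obtain $|\int\eta\,d(\www(t)-\www_0)|\le C_\eta t$. Since $\omega^R\in\cA$ for $R\ge1$, it follows that $\omega^R\wto\www_0$ as $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Bressan and R. Murray, On self-similar solutions to the incompressible Euler equations, \textit{J. Differential Equations}, \textbf{269} (2020), 5142--5203.

\bibitem{C1} H. Choi, Asymmetric self-similar spiral solutions of 2-D incompressible Euler equations, arXiv:2507.05059.

\bibitem{C2} H. Choi, Self-similar solutions of the two-dimensional incompressible Euler equation from large initial data, arXiv:2607.19700.

\bibitem{De} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \textit{J. Amer. Math. Soc.}, \textbf{4} (1991), 553--586.

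\bibitem{DM} R. J. DiPerna and A. J. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, \textit{J. Amer. Math. Soc.}, \textbf{1} (1988), 59--95.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, Symmetries and critical phenomena in fluids, \textit{Comm. Pure Appl. Math.}, \textbf{73} (2020), 257--316.

\bibitem{E1} V. Elling, Algebraic spiral solutions of 2D incompressible Euler, \textit{J. Differential Equations}, \textbf{255} (2013), 3749--3787.

\bibitem{E2} V. Elling, Self-similar 2D Euler solutions with mixed-sign vorticity, \textit{Commun. Math. Phys.}, \textbf{348} (2016), 27--68.

\bibitem{GW} D. Gilbarg and H. F. Weinberger, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, \textbf{5} (1978), 381--404.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, Self-similar solutions of the 2D incompressible Euler equations via a Lagrangian construction, arXiv:2610.25783.

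\bibitem{Li} S. Li, Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign, arXiv:2611.39779.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \textit{Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, \textit{Comm. Partial Differential Equations}, \textbf{20} (1995), 1077--1104.

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, Self-similar algebraic spiral solution of 2-D incompressible Euler equations, arXiv:2305.05182.

\bibitem{VW} I. Vecchi and S. Wu, On $L^1$-vorticity for 2-D incompressible flow, \textit{Manuscripta Math.}, \textbf{78} (1993), 403--412.

\bibitem{Yu} V. Yudovich, Non-stationary flow of an ideal incompressible liquid, \textit{Comput. Math. Math. Phys.}, \textbf{3} (1963), 1407--1456.

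\bibitem{VS} Existence of vortex sheets without distinguished sign, preprint, arXiv:2612.48557.

\end{thebibliography}
\end{document}
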